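\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Fluctuation theory of the spinodal of superfluid helium at negative pressures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The liquid spinodal of a Bose liquid such as $^4$He is studied at low temperature by a systematic expansion in density fluctuations. We derive the spinodal line as a function of temperature and of the size of the periodic cell. In bulk its pressure rises as $T^{3/2}$ and its density falls as $T^{1/2}$, whereas in a small cell both are exponentially flat. The isothermal sound velocity $c$ is obtained to one loop at $T>0$ and to two loops at $T=0$. The upper critical dimension at $T=0$ is four, and the critical exponents are calculated to second order in $4-d$. They give $c\sim(P-P_{sl})^{\nu}$ with $\nu\approx0.30$ for the analytically continued equation of state. At real pressures, fluctuations lower the apparent exponent below $1/4$.
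\end{abstract}

\maketitle

\section{Introduction}

A stretched liquid becomes softer as the tension grows. In mean field theory its isotherm ends at a spinodal pressure $P_{sl}$ and number density $\rho_{sl}$, where $mc^2=\partial P/\partial\rho$ reaches zero. Here $m$ is the atomic mass. Long-wavelength density fluctuations then cost almost no energy, and they change both the position of this limit and the way it is approached. In helium they are quantum mechanical.

Cavitation intervenes before the spinodal is reached, so most of what is known about it comes from calculation. Bauer, Ceperley and Goldenfeld~\cite{Bauer} located it by path integral Monte Carlo (PIMC) simulation of 64 atoms. They found a spinodal pressure that is nearly constant below about 1~K, and a sound velocity compatible with $c\sim(P-P_{sl})^\nu$, $\nu=1/3$. That exponent was proposed by Maris~\cite{Maris91}. An analytic equation of state gives $\nu=1/4$ instead~\cite{Solis,Boronat}. Campbell, Folk and Krotscheck~\cite{Campbell} recognized that the equation of state is nonanalytic, and their hypernetted chain result, $mc^2\sim(\rho-\rho_{sl})^{2/5}$, corresponds to $\nu=1/7$.

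In this paper these questions are treated by an expansion whose small parameter is identified. We obtain the leading dependence of the spinodal line on temperature and cell size, which shows that a flat line in a small cell does not imply a flat line in bulk. The assumed power law for $c$ is replaced by a universal series, Eq.~(\ref{c2}). The critical exponents are given to two loops in Eqs.~(\ref{eta}) and (\ref{nu}). Lastly, the shift and width of the excitations at the spinodal are calculated.

\section{Method}

Earlier work at $T>0$ has relied on density functionals~\cite{Guirao}, extrapolated measurements~\cite{Hall} and Landau's quasiparticle free energy~\cite{Hall,MarisEdwards}. For classical systems the spinodal is known to be governed by a cubic field theory~\cite{Gunton}. Its fixed point describes the Yang--Lee edge singularity~\cite{Fisher}, which lies off the real axis~\cite{Fonseca,An}. The quantum cubic action used below goes back to the study of tunneling by Lifshitz and Kagan~\cite{Lifshitz}. Its propagator also occurs at other transitions with a conserved order parameter~\cite{Yang}. To our knowledge the renormalization of this cubic theory has not been carried out. Recent work on quantum spinodals in spin chains~\cite{Wang} concerns a different mechanism, the ordering of a secondary field.

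We begin with the hydrodynamic action~\cite{Popov} for the density $\rho$ and phase $\theta$ in $d$ dimensions,
\begin{equation}
S=\int d\tau\,d^dx\Big[i\rho\,\partial_\tau\theta+\frac{\hbar^2\rho}{2m}(\nabla\theta)^2+\frac\kappa2(\nabla\rho)^2+e(\rho)-\mu\rho\Big].
\end{equation}
Short-wavelength modes are included in $\kappa$ and $e(\rho)$, and Galilean invariance fixes the second term. Let $\rho_0$, $\mu_0$ and $P_0$ denote the $T=0$ spinodal, where $e''(\rho_0)=0$. We assume that the phonon is the only soft mode, that $\kappa>0$, and that $w=e'''(\rho_0)>0$. The last condition is the generic one, and diffusion Monte Carlo supports it for $^4$He~\cite{Boronat}. Define
\begin{equation}
D=\hbar\sqrt{\rho_0\kappa/m},\qquad \Lambda^2=w\rho_0/\kappa,\qquad g^2=w^2D/\kappa^3,\qquad t=k_BT/D .
\end{equation}
The quantities $\Lambda$, $g^2$ and $\sqrt t$ are wave numbers.

We integrate out $\theta$, measure energies in units of $D$, and write $\rho-\rho_0=\sqrt{D/\kappa}\,\phi$ and $\mu-\mu_0=\sqrt{D\kappa}\,h$. The leading terms are
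\begin{equation}
S=\frac12\int_{\omega,k}a(k,\omega)\,|\phi|^2+\int d\tau\,d^dx\Big(\frac g6\phi^3-h\phi\Big),\qquad a=\frac{\omega^2}{k^2}+k^2 ,
\label{action}
\end{equation}
where $\int_k=\int d^dk/(2\pi)^d$ and $\int_\omega=\int d\omega/2\pi$. At $T>0$, $\int_\omega$ becomes the Matsubara sum $t\sum_\omega$.

Power counting gives $\omega\sim k^2$, $\phi\sim k^{d/2}$ and $g^2\sim k^{4-d}$, so the upper critical dimension is four. The coefficient of an omitted $\phi^4$ term has dimension $2-d$. Those of $\phi(\nabla\theta)^2$ and $\phi(\nabla\phi)^2$ have dimension $-d/2$, and that of the $k^3$ term due to the van der Waals tail has dimension $-1$. These terms, and all higher ones, are irrelevant for $d>2$.

With $r=g\langle\phi\rangle$, our results hold when $\sqrt r$, $\sqrt t$, the inverse cell size and the fluctuation scale $g^2/24\pi^2$ are small compared with microscopic wave numbers such as $\Lambda$. In that limit
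\begin{equation}
\frac{\rho-\rho_0}{\rho_0}=\frac r{\Lambda^2},\qquad P-P_0=\frac{D\Lambda^2h}{g},\qquad mc^2=\rho_0\kappa\,\frac{\partial h}{\partial\langle\phi\rangle}.
\label{dict}
\end{equation}
The second relation is $dP=\rho_0\,d\mu$. The entropy term in $dP$ is smaller than the thermal shift found below by a factor $t/\Lambda^2$.

The homogeneous metastable branch is defined by the loop expansion of the free energy density,
\begin{equation}
f=\frac{r^3}{6g^2}+f_1+f_2+\cdots,\qquad h=g\,\frac{\partial f}{\partial r},
\label{loop}
\end{equation}
in which $f_j\propto g^{2j-2}$. At fixed particle number $N$ in a periodic cube of volume $V=L^3$, the mode $k=0$ is absent and
\begin{equation}
f_1=\frac1V\sum_{k\ne0}\Big[\frac{\Omega_k}2+t\ln\big(1-e^{-\Omega_k/t}\big)\Big]
=\frac t{2V}\sum_{\omega}\sum_{k\neq0}\ln(a+r)+\text{const},\qquad \Omega_k=k\sqrt{k^2+r}.
\label{f1}
\end{equation}
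Power divergences are absorbed into $\mu_0$ and $\rho_0$, as in dimensional regularization.

The two-loop term is $-g^2/12$ times the space-time integral of the cube of the propagator. Let the three lines carry momenta with ${\bf p}_1+{\bf p}_2+{\bf p}_3=0$, and put
\[
E_i=p_i^2+M^2,\qquad x_i=1/E_i,\qquad s=1/(E_1+E_2+E_3).
\]
Here $M$ is an infrared regulator, which is zero in the physical theory. At $T=0$ in infinite volume,
\begin{equation}
f_2=-\frac{g^2}{48}\int_{p_1,p_2}\frac{\prod_i(1+rx_i)^{-1/2}}{\sum_iE_i(1+rx_i)^{1/2}} .
\end{equation}
We expand in $r$, using permutation symmetry and $x_1x_2x_3=s(x_1x_2+x_2x_3+x_3x_1)$. The terms of second and third order are
\begin{align}
f_2&=\cdots-\frac{g^2r^2}{128}\int_{p_1,p_2}X_2+\frac{g^2r^3}{768}\int_{p_1,p_2}X_3+\cdots,\label{f2}\\
X_2&=6s^3+7x_1s^2+3x_1^2s+2x_1x_2s,\nonumber\\
X_3&=54s^4+72x_1s^3+33x_1^2s^2+30x_1x_2s^2+15x_1^3s+18x_1^2x_2s.\nonumber
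\end{align}
Two formulas give all the two-loop integrals needed:
\begin{align}
\int_{p_2}s^j&=\frac{\Gamma(j-d/2)}{2^j(4\pi)^{d/2}\Gamma(j)}\Big[\frac34(E_1+M^2)\Big]^{d/2-j},\label{I1}\\
\int_{p_1,p_2}x_1^ix_2s^j&=\frac{\Gamma(i+j+1-d)}{(4\pi)^d\Gamma(i)\Gamma(j)}\int_2^\infty\! dy\int_2^\infty\! dy'\,
\frac{(y-2)^{i-1}\,[M^2(y+y'-1)]^{d-i-j-1}}{(yy'-1)^{d/2}}.\label{I2}
\end{align}
The first follows by completing the square. The second follows by giving $E_1$, $E_2$ and $1/s$ the Schwinger parameters $(y-2)\tau$, $(y'-2)\tau$ and $\tau$.

The required separation of scales becomes arbitrarily large in the dilute self-bound liquid~\cite{Bulgac,Son}. There $e=-|g_2|\rho^2/2+w\rho^3/6$, with $g_2$ the two-body coupling, and $\kappa=\hbar^2/4m\rho_0$. Hence $g^2/\Lambda\propto\rho_0^2\to0$ as $g_2\to0$.

For estimates in $^4$He we use the Stringari--Treiner functional~\cite{Stringari}. It gives $\rho_0=0.0160$~\AA$^{-3}$, $w=1.56\times10^5$~K\,\AA$^6$ and $\kappa=4.96\times10^3$~K\,\AA$^5$. Then $D=31$~K\,\AA$^2$, $\Lambda=0.71$~\AA$^{-1}$ and $g^2/24\pi^2=0.026$~\AA$^{-1}$. These values are illustrative and do not enter the derivations.

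\section{Analysis}

\subsection{Spinodal Line}

In a finite cell every mode retains a restoring force at $r=0$, so $f_1$ is analytic there. Write $f_1=\text{const}+Ar-Br^2/2+\cdots$. At $r=0$ we have $\partial_r\Omega_k=1/2$ and $\partial_r^2\Omega_k=-1/4k^2$. With $n_k=(e^{k^2/t}-1)^{-1}$, Eq.~(\ref{f1}) gives in $d=3$
\begin{equation}
A=\frac1{2V}\Big(\sum_{k\ne0}n_k-\frac12\Big),\qquad
B=\frac1{4V}\sum_{k\ne0}\Big[\frac{n_k}{k^2}+\frac{n_k(n_k+1)}t\Big]-\frac{C_1}{32\pi L}.
\label{AB}
\end{equation}
The zero-point terms follow from Poisson summation. The operation $V^{-1}\sum_{k\ne0}-\int_k$ gives $-1/V$ when applied to 1, and $-C_1/4\pi L$ when applied to $k^{-2}$, where $C_1=2.8373$ is the Madelung constant of the cell.

By Eq.~(\ref{loop}), the minimum of the isotherm is at $r=g^2B$ and $h=gA$ to leading order. Therefore
\begin{equation}
P_{sl}(T,L)=P_0+D\Lambda^2A,\qquad \rho_{sl}(T,L)=\rho_0\Big(1+\frac{g^2B}{\Lambda^2}\Big).
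\label{line}
\end{equation}
Each further loop brings a factor $g^2$ and is cut off in the infrared by $L$. Up to logarithms, the expansion parameter is $g^2L$ for $tL^2\lesssim1$ and $g^2tL^3$ for $tL^2\gg1$.

When $k_BT$ is below the gap $\Delta=D(2\pi/L)^2$, the thermal parts of Eq.~(\ref{AB}) are exponentially small. In particular,
\begin{equation}
P_{sl}(T,L)-P_{sl}(0,L)\simeq\frac{3D\Lambda^2}{V}\,e^{-\Delta/k_BT}.
\label{flat}
\end{equation}
At $T=0$ the spinodal pressure has a size correction of order $1/N$. The spinodal density has a much more slowly decaying one, of order $N^{-1/3}$.

For $tL^2\gg1$ we use the Matsubara forms $A=(t/2V)\sum a^{-1}$ and $B=(t/2V)\sum a^{-2}$. If $\omega\ne0$ the summands are smooth and vanish at $k=0$. Up to exponentially small terms the momentum sums may then be replaced by
\[
\int_ka^{-1}=-\frac{|\omega|^{1/2}}{4\sqrt2\,\pi},\qquad \int_ka^{-2}=\frac{3\sqrt2}{32\pi}|\omega|^{-1/2}.
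\]
The sums over $\omega=2\pi jt$, with their $T=0$ parts subtracted, give $\zeta(-1/2)=-\zeta(3/2)/4\pi$ and $\zeta(1/2)$. Adding the $\omega=0$ terms, we find
\begin{equation}
A=A_\infty-\frac{C_1t}{8\pi L},\qquad B=B_\infty+\frac{C_2\,tL}{32\pi^4},\qquad
A_\infty=\frac{\zeta(3/2)\,t^{3/2}}{16\pi^{3/2}},\qquad B_\infty=\frac{3\zeta(1/2)\,t^{1/2}}{32\pi^{3/2}},
\end{equation}
where $C_2=\sum_{{\bf j}\in\mathbb Z^3\setminus0}|{\bf j}|^{-4}=16.532$. These formulas apply for $t^{-1/2}\ll L\ll(g^2t)^{-1/3}$, a range that exists when $t\gg g^4$.

The static term in $B$ grows with $L$, so the minimum of the isotherm cannot be followed to infinite volume. We define the bulk spinodal by the terms independent of $L$:
\begin{equation}
P_{sl}(T)=P_0+\frac{\zeta(3/2)}{16\pi^{3/2}}\,D\Lambda^2\Big(\frac{k_BT}D\Big)^{3/2},\qquad
\frac{\rho_{sl}(T)}{\rho_0}=1-\frac{3|\zeta(1/2)|}{32\pi^{3/2}}\,\frac{g^2}{\Lambda^2}\Big(\frac{k_BT}D\Big)^{1/2}.
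\label{bulk}
\end{equation}
The next subsection shows that the isotherm of the infinite system extrapolates to the same point.

The dilute liquid provides a check. The thermal parameters in Eqs.~(57) and (58) of Ref.~\onlinecite{Son} imply, at lowest order, a shift $|g_2|n_B$ of the spinodal chemical potential, where $n_B=\zeta(3/2)(mk_BT/2\pi\hbar^2)^{3/2}$. Equation~(\ref{bulk}) gives the same result, since there $D=\hbar^2/2m$ and $w\rho_0=|g_2|$.

For $^4$He, Eq.~(\ref{bulk}) gives $P_{sl}-P_0\approx0.37\,(T/{\rm K})^{3/2}$~bar, a rise of 0.24~bar between 0.5 and 1~K. For 64 atoms, $L=16$~\AA\ and $\Delta\approx5$~K, and Eq.~(\ref{line}) gives a rise of only 0.01~bar. The PIMC values~\cite{Bauer}, $-8.99(3)$ and $-8.93(3)$~bar, differ by $0.06(4)$~bar. This is compatible with the finite-cell result and well below the bulk one. The comparison is only semiquantitative, since $2\pi/L\approx0.6\Lambda$, but it indicates that the phonons responsible for the bulk shift are frozen out in such a cell.

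\subsection{Isothermal Sound Velocity}

In infinite volume, Eq.~(\ref{f1}) gives $\partial_rf_1=A_\infty-rQ(r)$, where
\[
Q(r)=\frac t2\sum_\omega\int_k\frac1{a(a+r)}
\]
is again dimensionally regularized. We measure the pressure from Eq.~(\ref{bulk}) by
\begin{equation}
R^2=2g(h-gA_\infty)=\frac{2w}{\rho_0\kappa^2}\,[P-P_{sl}(T)].
\end{equation}
Equation~(\ref{loop}) becomes $R^2=r^2-2g^2rQ(r)$, so that $r=R+g^2Q(R)$ to one loop. For $R\ll t$ this reads
\[
r\simeq g^2B_\infty+R\Big(1+\frac{g^2t}{8\pi R^{3/2}}\Big).
\]
Apart from the classical correction in parentheses, the isotherm is a parabola whose apex is the point (\ref{bulk}).

Differentiating $r(R)$ and using Eq.~(\ref{dict}), we obtain for any ratio $t/R$
\begin{equation}
mc^2=\rho_0\kappa R\,[1+v+O(v^2)],\qquad v=\frac{g^2t}2\sum_\omega\int_k\frac1{a(a+R)^2}.
\label{c1}
\end{equation}
The limits are $v=g^2/24\pi^2R^{1/2}$ for $t\ll R$ and $v=g^2t/16\pi R^{3/2}$ for $t\gg R$. In either limit, rescaling $k$ by $R^{1/2}$ and $\phi$ by $R/g$ leaves a prefactor proportional to $1/v$ in the action. Thus $v$ is the loop parameter, and the cavitation rate is of order $e^{-{\rm const}/v}$. The expansion is controlled in the same regime in which the liquid is long lived.

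Every term in $v$ is positive and decreases with $R$. The apparent exponent at this order therefore obeys
\begin{equation}
\nu_{\rm eff}\equiv\frac{\partial\ln c}{\partial\ln[P-P_{sl}(T)]}=\frac14\Big(1+R\frac{\partial v}{\partial R}\Big)<\frac14
\end{equation}
at every temperature in the scaling regime.

At $T=0$ the next order can be found in closed form. The one-loop term is $f_1=\frac12\int_k\Omega_k=r^{5/2}/30\pi^2$. The two-loop term is proportional to $g^2r^2$ and has an overall logarithmic divergence. Its subdivergences are pure powers in $d=3$.

Equation~(\ref{I1}) gives the coefficients of $\ln\Lambda$ in the integrals of $s^3$, $x_1s^2$ and $x_1^2s$. In units of $1/96\pi^3$ they are $\sqrt3/6$, $\sqrt3$ and $-3\sqrt3$. For $x_1x_2s$, the pole of Eq.~(\ref{I2}) corresponds to $2\ln\Lambda$, and
\[
\int_2^\infty\! dy\int_2^\infty\! dy'\,(yy'-1)^{-3/2}=\int_2^\infty\frac{2\,dy}{y\sqrt{2y-1}}=\frac{2\pi}3 ,
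\]
so its coefficient is $2\pi$ in the same units. The total for $X_2$ is $4\pi-\sqrt3$. The logarithm is cut off below at $\sqrt r$, and hence
\begin{equation}
f=\frac{r^3}{6g^2}+\frac{r^{5/2}}{30\pi^2}+b\,g^2r^2\ln\frac r{r_0}+\cdots,\qquad b=\frac{4\pi-\sqrt3}{24576\,\pi^3}.
\label{eos}
\end{equation}
The two corrections are the analogues, for a spinodal, of the Lee--Huang--Yang and Wu terms of the dilute gas~\cite{LHY}.

A change in the constant $r_0$ only shifts $\rho_0$, so $r_0$ drops out of $c(P)$. Indeed the Legendre transform of Eq.~(\ref{eos}) is
\[
h\langle\phi\rangle-f=\frac{R^3}{3g^2}-\frac{R^{5/2}}{30\pi^2}-b\,g^3h\ln h+\text{const}\times g^3h+\cdots .
\]
Two derivatives with respect to $h=R^2/2g$ give $\partial\langle\phi\rangle/\partial h=R^{-1}(1-v-2bg^4/R)$. Thus
\begin{equation}
mc^2=\sqrt{2\rho_0w(P-P_0)}\,\Big\{1+v+\Big[1+\frac{3\pi(4\pi-\sqrt3)}{64}\Big]v^2+O(v^3)\Big\},\qquad
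v=\Big(\frac{P_G}{P-P_0}\Big)^{1/4},
\label{c2}
\end{equation}
with the Ginzburg pressure $P_G=(\rho_0\kappa^2/2w)(g^2/24\pi^2)^4$. The coefficients in braces are universal. They give $\nu_{\rm eff}=\frac14-\frac18v-0.524\,v^2+\cdots$.

Fluctuations therefore move the apparent exponent away from $1/3$. The success of the $c^3$ law over a wide range of pressure must be attributed to nonuniversal terms, of relative order $R/\Lambda^2$ and higher, in agreement with Refs.~\onlinecite{Solis,Boronat}.

For $^4$He we estimate $P_G\approx10^{-4}$~bar. Because of the fourth root, $v$ is still about 0.13 at 0.3~bar above the spinodal, where $R/\Lambda^2\approx0.08$. At 1~K, $v$ reaches unity about 0.1~bar above $P_{sl}(T)$. This measures how sharply the bulk line (\ref{bulk}) is defined in helium.

\subsection{Critical Exponents}

The series fails when $v\sim1$. To find the singularity itself we renormalize the action (\ref{action}) at $T=0$ in $d=4-\epsilon$. Counterterms are local, so the term $\omega^2/k^2$ is not renormalized. If the static inverse propagator scales as $k^{2-\eta}$, the dynamical exponent is therefore $z=2-\eta/2$ to all orders. With $\xi$ the correlation length, scaling gives $c^2\sim\xi^{-(2-\eta)}$ and $h\sim\xi^{-(d+z+2-\eta)/2}$. Hence
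\begin{equation}
z=2-\frac\eta2,\qquad \nu=\frac{4-2\eta}{2d+8-3\eta}.
\label{scaling}
\end{equation}

To calculate $\eta$ we replace $k^2$ by $E=k^2+M^2$ in every line, a standard form of infrared regularization~\cite{Chetyrkin}. The propagator is then $G=E/(\omega^2+E^2)$. Let $F$ be the coefficient of $k^2$ in the static inverse propagator, and $gY$ the three-point vertex at zero momentum and frequency. Define
\[
{\cal N}=\frac{\Gamma(1+\epsilon/2)}{(4\pi)^{d/2}},\qquad u=\frac{g^2{\cal N}M^{-\epsilon}}{16},\qquad \ell=\ln\frac43 ,
\]
and set $M=1$ inside the integrals.

The frequency integrals are simplest in imaginary time. We write $H\doteq q(\tau)$ if the Fourier transform of $H$ is $q(|\tau|)e^{-E|\tau|}$. With $x=1/E$ and a prime for $\partial/\partial E$, we have $G\doteq\frac12$ and $G'=xG-2G^2$. Repeated differentiation gives
\[
G^2\doteq\frac{\tau+x}4,\qquad G^3\doteq\frac{\tau^2+3\tau x+3x^2}{16},\qquad G^4\doteq\frac{\tau^3+6\tau^2x+15\tau x^2+15x^3}{96}.
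\]
The angular averages of the $k^2$ coefficients of $G({\bf p})^2G({\bf p}+{\bf k})$ and of $G({\bf p}+{\bf k}/2)G({\bf p}-{\bf k}/2)$ are, respectively,
\begin{align}
K_a&=G^2G'+\frac{2p^2}dG^2G''\doteq-\frac{\tau^3+3\tau^2x+6\tau x^2+6x^3}{48}+\frac{p^2(\tau^4+4\tau^3x+9\tau^2x^2+15\tau x^3+15x^4)}{48d},\nonumber\\
K_b&=\frac{GG'}2+\frac{p^2}d(GG''-G'^2)\doteq-\frac{\tau^2+\tau x+x^2}{16}+\frac{p^2(\tau^3+3\tau^2x)}{24d}.
\end{align}
There are two self-energy graphs at two loops, the nested and the crossed one, each with weight $1/2$. The sum of the two-loop vertex graphs is $g^3\partial_r^3f_2$, which is known from Eq.~(\ref{f2}). Including one insertion of a counterterm $r$, we have
\begin{align}
F&=1-\frac{g^2}2\int_{\omega,p}K_b+g^2r\int_{\omega,p}K_a-\frac{g^4}2\iint\big[K_a(1)G(2)G(3)+2K_b(1)G(2)^2G(3)\big],\nonumber\\
Y&=1+g^2\int_{\omega,p}(G^3-3rG^4)+\frac{g^4}{128}\int_{p_1,p_2}X_3 ,
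\end{align}
where $\iint$ runs over both loop momenta and frequencies.

A one-loop frequency integral is the value of $q$ at $\tau=0$. At two loops the three polynomials are multiplied and $\tau^j$ is replaced by $2\,j!\,s^{j+1}$. We then put $p_1^2=E_1-1$, drop convergent terms, and use the replacements $E_1s^5\to s^4/3$ and $E_1x_2s^4\to(x_2s^3-s^4)/2$ allowed by symmetry. With $\langle X\rangle={\cal N}^{-2}\int_{p_1,p_2}X$, the result is
\begin{align}
F&=1+\frac u\epsilon-\frac7{12}ur-\frac43u^2\langle W_a+W_b\rangle,\qquad
Y=1+\frac{6u}\epsilon-\frac{15}4ur+2u^2\langle X_3\rangle,\label{FY0}\\
W_a&=-6(s^4+x_1s^3+x_1^2s^2+x_1^3s)+\frac1d\big[32s^4+18x_1s^3+15(x_1^2s^2+x_1^3s-x_1^3s^2-x_1^4s)\big],\nonumber\\
W_b&=-3(6s^4+4x_1s^3+x_1^2s^2+x_1x_2s^2+x_1^2x_2s)+\frac2d(23s^4+9x_1s^3).\nonumber
\end{align}
The static one-loop self-energy is $-(g^2/8)\int_p(p^2+1+k^2/4)^{-1}$, whose pole is $(u/\epsilon)(E+3)$. The part proportional to $E$ belongs to $F$. The remainder is cancelled by choosing $r=-3u/\epsilon$.

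\begin{table}[t]
\caption{Pole parts of the two-loop integrals $\langle X\rangle$ in $d=4-\epsilon$.\label{poles}}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$X$&$s^4$&$x_1s^3$&$x_1^2s^2$&$x_1^3s$&$x_1^3s^2$&$x_1^4s$&$x_1x_2s^2$&$x_1^2x_2s$\\ \hline
$1/\epsilon^2$&0&0&$1/2$&$-3/4$&0&0&0&1\\
$1/\epsilon$&$1/54$&$1/12$&$(\ell-1)/4$&$-3(\ell+1)/8$&$1/4$&$-1/2$&$\ell$&$(1-3\ell)/2$
\end{tabular}
\end{ruledtabular}
\end{table}

The integrals are listed in Table~\ref{poles}. The first six follow from Eq.~(\ref{I1}) on expanding $(E_1+1)^{d/2-j}$ at large $E_1$ and using $\int_pE^{-\alpha}=(4\pi)^{-d/2}\Gamma(\alpha-d/2)/\Gamma(\alpha)$. The seventh follows from Eq.~(\ref{I2}) and $\int_2^\infty dy/[y(2y-1)]=\ell$. For the last we subtract $y^{-1-\epsilon/2}y'^{-2+\epsilon/2}$ from the integrand of Eq.~(\ref{I2}). The subtracted term integrates to $1/\epsilon+1/2$ and the remainder to $-3\ell/2$, both up to $O(\epsilon)$. The table gives
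\begin{align*}
\langle W_a\rangle&=\frac9{16\epsilon^2}+\Big(\frac{3493}{1728}+\frac{9\ell}{32}\Big)\frac1\epsilon,&
\langle W_b\rangle&=-\frac9{2\epsilon^2}+\Big(\frac{3\ell}4-\frac{323}{216}\Big)\frac1\epsilon,&
\langle X_3\rangle&=\frac{93}{4\epsilon^2}+\frac{17+45\ell}{8\epsilon}.
\end{align*}
Apart from finite terms of order $u^2$, Eq.~(\ref{FY0}) now becomes
\begin{align}
F&=1+\frac u\epsilon+u^2\Big(\frac{21}{4\epsilon^2}+\frac{a_F}\epsilon\Big),& a_F&=\frac{151}{144}-\frac{11\ell}8,\nonumber\\
Y&=1+\frac{6u}\epsilon+u^2\Big(\frac{93}{2\epsilon^2}+\frac{a_Y}\epsilon\Big),& a_Y&=\frac{62+45\ell}4 .
\label{FY}
\end{align}

Rescaling $\tau$ by $F^{-1/2}$ and $\phi$ by $F^{-1/4}$ restores the form of the action. The renormalized coupling is therefore $\bar u=uY^2F^{-5/2}=u+19u^2/2\epsilon+\cdots$. Applying $-M\partial_M=\epsilon u\partial_u$, we obtain
\begin{align}
\eta(\bar u)&=-M\partial_M\ln F=\bar u+2a_F\bar u^2+\cdots,\nonumber\\
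-M\partial_M\bar u&=\bar u\Big[\epsilon+\frac{19}2\bar u+(4a_Y-5a_F)\bar u^2+\cdots\Big].
\label{flow}
\end{align}
The cancellation of poles here is a check on the calculation. It requires the double poles of $F$ and $Y$ to be $\frac12(1+\frac{19}2)$ and $3(6+\frac{19}2)$, and these are the values found in Eq.~(\ref{FY}).

The flow has an infrared stable fixed point at $\bar u^*=-2\epsilon/19-(2/19)^3(4a_Y-5a_F)\epsilon^2$. Substitution gives
\begin{align}
\eta&=-\frac2{19}\,\epsilon-\frac{52}{20577}\Big(17+36\ln\frac43\Big)\epsilon^2+O(\epsilon^3),\label{eta}\\
\nu&=\frac14+\frac3{76}\,\epsilon+0.0096\,\epsilon^2+O(\epsilon^3).\label{nu}
\end{align}
Setting $\epsilon=1$ in Eq.~(\ref{eta}) and using Eq.~(\ref{scaling}), we find $\nu=0.294$ and $z=2.05$ at one loop, and $\nu=0.299$ and $z=2.09$ at two loops. These numbers are extrapolations of an asymptotic series. The second-order change in $\eta$ is large, but $\nu$ depends only weakly on $\eta$. This universality class differs from the ordinary Yang--Lee class, whose upper critical dimension is six~\cite{Fisher}.

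As in the classical problem, the fixed point has $g^2<0$. Since the loop parameter is proportional to $g^2R^{-\epsilon/2}$, it describes the equation of state continued analytically in the pressure. For a real liquid $\bar u>0$, and every calculated coefficient of the flow (\ref{flow}) is positive, with $4a_Y-5a_F=71.7$. There is thus no perturbative fixed point at real pressure. There the sound velocity follows Eq.~(\ref{c2}) until $v$ is of order one and the liquid ceases to be long lived.

\subsection{Excitation Spectrum}

The phonon branch is expected to become quadratic at the spinodal~\cite{Hall,Bauer}, and the leading result $D\Omega_k=Dk^2$ agrees with this. A quadratic branch can decay into two excitations. At $T=0$, $r=0$ and real frequency $\Omega$, the one-loop self-energy in three dimensions is
\[
\Sigma=-\frac{g^2}8\sum_\pm\int_p\frac1{2p^2+k^2/2\pm(\Omega+i0)}=\frac{g^2}{64\pi}\sum_\pm\sqrt{\frac{k^2}4\pm\frac{\Omega+i0}2}\,.
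\]
Solving $\Omega^2=k^4+k^2\Sigma$ to first order gives the excitation energy
\begin{equation}
D\Omega=D\Big[k^2+\frac{\sqrt3-i}{256\pi}\,g^2k\Big],\qquad g^2\ll k\ll\Lambda .
\end{equation}
The half width is linear in $k$, in contrast to the $k^5$ Beliaev damping of ordinary phonons~\cite{Beliaev}. The ratio of the shift to the half width is the universal number $\sqrt3$.

\section{Conclusions}

The neighborhood of the low-temperature spinodal of a Bose liquid is described by a cubic theory with two material coefficients, $w$ and $\kappa$. The bulk spinodal pressure rises as $T^{3/2}$ and the spinodal density falls as $T^{1/2}$. Equations~(\ref{AB}) and (\ref{line}) give the crossover to the flat line of a small cell, and can be used to correct simulations for size. The sound velocity has a universal expansion in which fluctuations reduce the apparent exponent below $1/4$. The critical singularity of the continued equation of state has exponents that we have calculated to two loops, with the estimate $\nu\approx0.30$ in three dimensions.

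These results are derived within perturbative field theory, under the assumptions of Sec.~II. They do not determine $P_0$, $\rho_0$, $w$ or $\kappa$, which must come from a microscopic calculation. They also do not extend to the temperatures near the superfluid transition, where rotons dominate.

\begin{thebibliography}{99}
\bibitem{Bauer} G.H. Bauer, D.M. Ceperley and N. Goldenfeld, Phys. Rev. B {\bf 61}, 9055 (2000); arXiv:cond-mat/9909169.
\bibitem{Maris91} H.J. Maris, Phys. Rev. Lett. {\bf 66}, 45 (1991).
\bibitem{Solis} M.A. Sol\'{\i}s and J. Navarro, Phys. Rev. B {\bf 45}, 13080 (1992).
\bibitem{Boronat} J. Boronat, J. Casulleras and J. Navarro, Phys. Rev. B {\bf 50}, 3427 (1994).
\bibitem{Campbell} C.E. Campbell, R. Folk and E. Krotscheck, J. Low Temp. Phys. {\bf 105}, 13 (1996).
\bibitem{Guirao} A. Guirao, M. Centelles, M. Barranco, M. Pi, A. Polls and X. Vi\~nas, J. Phys.: Condens. Matter {\bf 4}, 667 (1992).
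\bibitem{Hall} S.C. Hall and H.J. Maris, J. Low Temp. Phys. {\bf 107}, 263 (1997).
\bibitem{MarisEdwards} H.J. Maris and D.O. Edwards, J. Low Temp. Phys. {\bf 129}, 1 (2002); F. Caupin, D.O. Edwards and H.J. Maris, Physica B {\bf 329--333}, 185 (2003).
\bibitem{Gunton} J.D. Gunton and M.C. Yalabik, Phys. Rev. B {\bf 18}, 6199 (1978); C. Unger and W. Klein, Phys. Rev. B {\bf 29}, 2698 (1984).
\bibitem{Fisher} M.E. Fisher, Phys. Rev. Lett. {\bf 40}, 1610 (1978).
\bibitem{Fonseca} P. Fonseca and A. Zamolodchikov, J. Stat. Phys. {\bf 110}, 527 (2003).
\bibitem{An} X. An, D. Mesterh\'azy and M.A. Stephanov, J. Stat. Mech. (2018) 033207; arXiv:1707.06447.
\bibitem{Lifshitz} I.M. Lifshitz and Yu. Kagan, Sov. Phys. JETP {\bf 35}, 206 (1972).
\bibitem{Yang} K. Yang, Phys. Rev. Lett. {\bf 93}, 066401 (2004).
\bibitem{Wang} F. Zhang, C. Wang and H.T. Quan, arXiv:2605.06436; C. Wang, F. Zhang and H.T. Quan, arXiv:2612.05849.
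\bibitem{Popov} V.N. Popov, {\it Functional Integrals in Quantum Field Theory and Statistical Physics} (Reidel, Dordrecht, 1983).
\bibitem{Bulgac} A. Bulgac, Phys. Rev. Lett. {\bf 89}, 050402 (2002); W. Zwerger, arXiv:1906.01273.
\bibitem{Son} D.T. Son, M. Stephanov and H.-U. Yee, arXiv:2006.01156.
\bibitem{Stringari} S. Stringari and J. Treiner, Phys. Rev. B {\bf 36}, 8369 (1987).
\bibitem{LHY} T.D. Lee, K. Huang and C.N. Yang, Phys. Rev. {\bf 106}, 1135 (1957); T.T. Wu, Phys. Rev. {\bf 115}, 1390 (1959).
\bibitem{Chetyrkin} K. Chetyrkin, M. Misiak and M. M\"unz, Nucl. Phys. B {\bf 518}, 473 (1998).
\bibitem{Beliaev} S.T. Beliaev, Sov. Phys. JETP {\bf 7}, 299 (1958).
\end{thebibliography}

\end{document}
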